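# Sharp position of the front in a field-road model with a conical field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A field-road system couples a Fisher-KPP equation in a planar domain with a diffusion equation on its boundary. Ducasse proved that, in an asymptotically conical field, the front along the road is at $ct+o(t)$, with the same speed $c$ as in a half-plane. We determine the next term. It is a logarithmic delay whose coefficient, in units of the decay length of the front, is $3/2$, $2$ or $3$ according as the diffusivity on the road is larger than, equal to, or smaller than twice that in the field. In the first case we also prove convergence to a single travelling wave. The coefficient and the wave do not depend on the angle of the cone. In the first two cases the curvature of the road must decay fast enough. For a fast road with slowly decaying curvature, we give an explicit error bound and show that the delay can be any power $t^\tau$, $0<\tau<1$.

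## 1. Introduction, known results and statement of the theorems

### 1.1 Field-road models

Berestycki, Roquejoffre and Rossi [3] modelled an invasion helped by a road with the system

$$
\begin{cases}
\partial_tu-D\partial_{ss}u=\nu v-\mu u&\text{on }\partial\Omega,\\
\partial_tv-d\Delta v=f(v)&\text{in }\Omega,\\
d\,\partial_nv=\mu u-\nu v&\text{on }\partial\Omega .
\end{cases}\tag{1}
$$

Here $\Omega\subset\mathbb R^2$ is the field, $s$ is the arc length on the road $\partial\Omega$, $n$ is the outer normal, and $D,d,\mu,\nu>0$. The function $f$ is Lipschitz on $[0,1]$, vanishes at $0$ and $1$ and is positive in between, and $f(v)/v$ is non-increasing. We also assume that $f(v)\ge f'(0)v-Cv^{1+\gamma}$ for some $\gamma\in(0,1)$. Some such condition is needed for results of our precision, even on the line [6].

Rescaling $t$, the space variable and $u$, **we take $d=f'(0)=1$**, so that $D$ stands for $D/d$. Throughout, $w=(u,v)$ is the solution with a non-zero, compactly supported initial datum between $0$ and $w^*:=(\nu/\mu,1)$.

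In the half-plane $\{y>0\}$, the spreading speed $c_{BRR}$ along the road is $2$ if $D\le2$, and is larger than $2$ if $D>2$ [3]. In the latter case, for $q>(D-1)^{-1/2}$, define $\beta(q)>0$ and $\Lambda(q)$ by

$$
\Lambda(q)=1+q^2+\beta(q)^2=Dq^2-\frac{\mu\beta(q)}{\nu+\beta(q)} .\tag{2}
$$

Then $e^{\Lambda(q)t-qs}\varphi^q$ solves the linearized system, where $\varphi^q:=\big(\frac{\nu+\beta(q)}\mu,e^{-\beta(q)y}\big)$, and $c_{BRR}=\min_q\Lambda(q)/q$. We call $\alpha$ the minimizer and set $\beta:=\beta(\alpha)$, $\varphi_0:=\varphi^\alpha$.

In the half-plane, the speed in all directions was found in [4], and travelling waves were constructed in [5]. Ducasse [8] showed that the speed along the road remains $c_{BRR}$ in asymptotically conical fields. Henderson and Lam [13] obtained the whole asymptotic shape in cones of opening at most $\pi$, and also studied roads with different diffusivities. These results locate the front up to $o(t)$.

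For the scalar equation, the next term is the logarithmic delay of Bramson [7]; see [11, 14] for PDE proofs and [10] for higher dimensions. Faye, Roquejoffre and Zhang [9] recently obtained this delay, up to $O(1)$, for a transport model whose structure resembles (1). We know of no such result for (1), even in a half-plane.

### 1.2 Conical fields and main results

**Hypothesis 1.** $\Omega=\{x_2>\rho(x_1)\}$, where $\rho'$ is bounded in $C^{1,\gamma_0}(\mathbb R)$ for some $\gamma_0>0$, and $\rho'\to a_\pm\in\mathbb R$, $\rho''\to0$ at $\pm\infty$.

This is assumed in the whole paper. The asymptotically conical fields of [8] are those for which, in addition, $\rho(x)-a|x|\to0$ for some $a$.

Let $\Gamma(s)$ parametrize the road by arc length from left to right, and let $\kappa$ be its curvature. We describe the right branch $s\ge0$; the left one is handled by reflection. We may take $\gamma<\min(\gamma_0,1/2)$. A *curvature modulus* is a positive $C^1$ function $\omega$ on $[0,\infty)$ such that

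$$
\|\kappa\|_{C^\gamma([s,s+1])}\le C\omega(s),\qquad \omega(+\infty)=0,\qquad-\frac{\omega}{1+s}\le\omega'\le0 .
$$

One always exists. Indeed, by interpolation the norm has a positive continuous non-increasing majorant $k(s)\to0$, and we can take $\omega=(1+s)^{-1}(k(0)+\int_0^sk)$.

For $z\in\overline\Omega$, let $\Gamma(s(z))$ be a nearest point of the road and $y(z)$ the distance to it. We say that *the front lies between $m_-(t)$ and $m_+(t)$ in arc length* if, for all $h,\epsilon>0$, there is $K$ such that, for $t\ge K$, $y(z)\le h$ and $s(z)\ge0$,

$$
|w(t,z)-w^*|\le\epsilon\ \text{ if }s(z)\le m_-(t)-K,\qquad |w(t,z)|\le\epsilon\ \text{ if }s(z)\ge m_+(t)+K .
$$

We say *in distance* when $s(z)$ is replaced by $|z|$ in this display. If $m_\pm=m$, the front is *at $m(t)+O(1)$*. The first component of a pair is always read on the road.

**Theorem 1.** *Assume $D>2$, and let $\omega$ be a curvature modulus.*

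*(i) For some $C$, the front lies, in arc length, between*
$$c_{BRR}t-C\Big(\ln t+\int_0^t\omega^2\Big)\qquad\text{and}\qquad c_{BRR}t+C\int_0^t\omega^2 .$$

*(ii) If $\omega(s)=O(s^{-p})$ for some $p>1/2$, there is $s_\infty\in\mathbb R$ such that, for every $h>0$,*
$$
\sup_{s(z)\ge0,\ y(z)\le h}\Big|w(t,z)-\Phi\Big(s(z)-c_{BRR}t+\frac3{2\alpha}\ln t-s_\infty,\ y(z)\Big)\Big|\underset{t\to+\infty}{\longrightarrow}0 .
$$
*Here $\Phi$ is a travelling wave of speed $c_{BRR}$ of the half-plane problem, with $\Phi(-\infty,y)=w^*$ and $\Phi(\xi,y)\sim\xi e^{-\alpha\xi}\varphi_0(y)$ as $\xi\to+\infty$. It depends neither on $\Omega$ nor on the initial datum.*

**Theorem 2.** *Assume that $\rho(x)-a_\pm x$ is bounded as $x\to\pm\infty$.*

*(i) If $D<2$, the front is at $2t-3\ln t+O(1)$ in distance.*

*(ii) If $D=2$ and $|\rho'-a_\pm|+|\rho''|=O(1/|x|)$ at $\pm\infty$, the front is at $2t-2\ln t+O(1)$ in distance.*

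Exactly conical fields of any angle, including the half-plane, satisfy all the geometric assumptions, and so do hyperbolas. Theorems 1(i) and 2(i) cover every field of [8]. Without a road, the delay in the plane is $2\ln t$ [10]. Thus a road with $D<2$, which has no effect on the speed, holds the front back by a further $\ln t$. For $D\le2$ we do not prove convergence to a wave.

**Remark.** When $D>2$, the error $o(t)$ of [8] cannot be replaced by a smaller power of $t$ without further assumptions. Given $\tau\in(0,1)$, take $\rho$ smooth, even, and equal to $x^{-(1-\tau)/4}\sin(x^{(3+\tau)/4})$ for $x\ge1$. This field is asymptotically conical, and $s-|\Gamma(s)|\sim C_\tau s^\tau$ with $C_\tau>0$. The modulus $\omega=(1+s)^{-3(1-\tau)/4}$ satisfies $\int_0^t\omega^2=o(t^\tau)$. By Theorem 1(i), the front is at distance $c_{BRR}t-(C_\tau+o(1))(c_{BRR}t)^\tau$.

We borrow three ideas from the scalar theory: comparison with a linear Dirichlet problem in a moving frame [11], correctors [12], and restarting the comparison at a late time in the diffusive zone [14].

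The three coefficients come from three limit problems. If $D>2$, the solution is confined near the road and we find the heat equation on a half-line. If $D<2$, we find the Dirichlet problem in a quadrant; its harmonic function $\xi y$ also governs the Dirichlet waves of [2]. If $D=2$, one side of the quadrant carries an oblique derivative condition.

Section 2 contains preliminary results. Theorem 2 is proved in Section 3, Theorem 1(i) in Section 4, and Theorem 1(ii) in Section 5.

## 2. Preliminary results

The letters $C$ and $c_0$ denote large and small positive constants that may change from line to line. Inequalities between pairs or triples are componentwise. We write $r=|z|$ and $Z:=(\frac\nu{2\mu},1)$.

### 2.1 Comparison principle

For $W=(U,V)$, set
$$
\mathcal PW:=\big(U_t-DU_{ss}+\mu U-\nu V,\ \ V_t-\Delta V-V,\ \ \partial_nV+\nu V-\mu U\big).
$$
Let $\mathcal N(v):=v-f(v)$, extended by $0$ for $v\le0$ and by $v$ for $v\ge1$. It is non-decreasing, and $0\le\mathcal N(v)\le Cv_+^{1+\gamma}$. System (1) reads $\mathcal Pw+(0,\mathcal N(v),0)=0$. Supersolutions and subsolutions are defined by $\ge$ and $\le$. In particular, $W$ is a supersolution if $\mathcal PW\ge0$.

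**Proposition 1.** *Let $\mathcal Q$ be relatively open in $(T,T']\times\overline\Omega$. Let $\underline W,\overline W$ be a subsolution and a supersolution in $\mathcal Q$, continuous on $\overline{\mathcal Q}$, with $\underline W-\overline W$ bounded above. If $\underline W\le\overline W$ on $\overline{\mathcal Q}\setminus\mathcal Q$, the same holds in $\mathcal Q$.*

*Proof.* We argue as in [3, 8]. For $C_1$ and then $C$ large, $\overline W+\epsilon e^{Ct}(C_1+\sqrt{1+r^2})Z$ satisfies the three inequalities strictly. A first contact with $\underline W$ would contradict one of them. Let $\epsilon\to0$. ∎

### 2.2 Invasion

By the strong maximum principle, $w>0$ for $t>0$. Moreover, $w\to w^*$ locally uniformly, as in [3] and [8, Section 3]. We recall the argument.

A small multiple of the principal Dirichlet eigenfunction of a large disc is a stationary subsolution. The solution starting from it increases to a positive steady state. Sliding the disc bounds this state from below far from the road. Compactness and the strong maximum principle extend the bound up to the road. The largest multiple $kw^*$ below the steady state touches a limit of its translates, so $f(k)=0$ and $k=1$.

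We need a uniform version of this property.

**Lemma 1.** *For all $\eta,h,\epsilon>0$ there is $\tau$ with the following property. If $t_0\ge1$, $y(z_0)\le h$ and $v(t_0,z_0)\ge\eta$, then $|w(t,z)-w^*|\le\epsilon$ for $t\ge t_0+\tau$ and $|z-z_0|\le h$.*

*Proof.* Suppose that this fails for points $(t_n,z_n)$ and times $t_n'$ with $t_n'-t_n\to\infty$. By invasion, $|z_n|\to\infty$, so $\Omega-z_n$ converges to a half-plane along a subsequence.

By parabolic estimates and the strong maximum principle, $v(t_n+1,z_n+\cdot)\ge c_0$ on a fixed large disc. Hence $v(t,z_n+\cdot)$ stays above a fixed multiple of the eigenfunction of this disc for $t\ge t_n+1$. A limit of $w(t_n'+\cdot,z_n+\cdot)$ is then an entire solution that lies above this function at all times. It equals $w^*$ by invasion in the half-plane, a contradiction. ∎

So, to place the front ahead of a Lipschitz function $m_-(t)$, it suffices to bound $v$ from below, for large $t$, along a continuous path that stays at bounded distance from the right branch and whose position is at least $m_-(t)-C$.

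### 2.3 Rough upper bounds

We use variants of the almost radial supersolutions of [8].

**Lemma 2.** *The following bounds hold for $t\ge1$.*

*(a) For every $k>0$, $w\le Ce^{Ct-kr}$, with $C$ depending on $k$.*

*(b) Under the assumptions of Theorem 2, $w\le Ct^Me^{2t-r}$ for some $M$.*

*(c) If $D>2$, there is $\beta_1>0$ such that $w\le C_\epsilon e^{(\Lambda(\alpha)+\epsilon)t-\alpha r-\beta_1y(z)}$ for every $\epsilon>0$.*

*Proof.* On the road, $\partial_nr\to0$, $|r_s|\to1$ and $r_{ss}\to0$ at infinity. In each case we compare $w$ with a large multiple of a supersolution. Unless otherwise stated, the region is $\{r\ge R\}$ with $R$ large.

(a) Take $e^{Ct-kr}Z$.

(b) If $D<2$, take $e^{2t-r}(k_0,1)$, where
$$\frac\nu{\mu+2-D}<k_0<\frac\nu\mu .\tag{3}$$
If $D=2$, then $\partial_nr$ and $r_{ss}$ are $O(1/r)$. Take $t^Me^{2t-r}(\frac\nu\mu-\frac{M_1}t,1)$ in $\{r\ge t\ge T\}$, choosing $M_1$, then $M$, then $T$ large. The ordering at $t=T$ follows from (a).

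(c) Let $\delta(z):=x_2-\rho(x_1)\ge y(z)$. Let $j(x_1)$ be smooth, positive, and equal to $(1+a_\pm^2)^{-1/2}$ for $\pm x_1\ge1$. With $E:=e^{(\Lambda(\alpha)+\epsilon)t-\alpha r}$, set
$$W_1:=E\,\varphi_0(j\delta),\qquad W_2:=Ee^{-\beta_1\delta}Z .$$
As $r\to\infty$ with $\delta$ bounded, $E^{-1}\mathcal PW_1=\epsilon\big(\frac{\nu+\beta}\mu,e^{-\beta j\delta},0\big)+o(1)$. For all $\delta$ and $r\ge1$, the second component is at least $-C(1+\delta)^2e^{-\beta j\delta}$.

For $\beta_1<\beta\min j$ small, independently of $\epsilon$, and for $r$ large,
$$E^{-1}\mathcal PW_2\ge\big(-C,\tfrac12\beta^2e^{-\beta_1\delta},\tfrac\nu4\big).$$
Take $\epsilon'$ small compared with $\epsilon$. The gain from $\epsilon'W_2$ absorbs the error of $W_1$ for $\delta$ larger than some $\delta_0$. The gain from $W_1$ suffices for $\delta\le\delta_0$ if $R$ is large. Thus $W_1+\epsilon'W_2$ is a supersolution. ∎

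## 3. Case $D\le2d$

The notation of this section is local to it. Choose Cartesian coordinates $(x,y)$ in which the far part of the right branch is the graph of a bounded function $\tilde\rho(x)$, with the field above it. Set
$$J:=\begin{cases}3&\text{if }D<2,\\2&\text{if }D=2,\end{cases}\qquad \xi:=x-2t+J\ln t,\qquad\mathcal H:=\partial_t-\Delta-\frac Jt .$$
For $Q=Q(t,\xi,y)$ we have
$$e^{\xi}(\partial_t-\Delta-1)(e^{-\xi}Q)=\mathcal HQ+\tfrac JtQ_\xi .\tag{4}$$
Let $b:=2\nu/\mu$ and $\mathcal B:=-\partial_y+b\partial_\xi$. Set $q:=2$ if $D<2$, and $q:=1+\frac2\pi\arctan b\in(1,2)$ if $D=2$.

### 3.1 A self-similar solution in a quadrant

Write $\eta=(\xi,y)/\sqrt t=\varrho(\sin\phi,\cos\phi)$. The vertical side of the quadrant is $\phi=0$, and the horizontal side is $\phi=\pi/2$. On the latter, in the variable $\eta$, $\mathcal B=\varrho^{-1}\partial_\phi+b\partial_\varrho$. Let $\mathcal L:=-\Delta-\frac12\eta\cdot\nabla$.

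When $D=2$, the quantity $\cos\frac{k\pi}2+b\sin\frac{k\pi}2$ has the sign of $q-k$ for $k\in(0,2)$.

**Lemma 3.** *Let $0<k<q$, $E\ge0$ and $N>2E+1$. There is a smooth positive function $G$ on the closed quadrant minus the origin, equal to $\varrho^k\sin((k+\epsilon)\phi+\epsilon)$ near $0$ for some $\epsilon>0$ and to $\varrho^{-N}(1+e^{-\eta_2})$ near infinity, such that*
$$(\mathcal L-E)G\ge c_0(1+\varrho^{-1})^2G$$
*outside a compact subset $\mathcal K$ of the open quadrant. If $D=2$, moreover, $\mathcal BG\ge c_0(1+\varrho^{-1})G$ on the horizontal side.*

*Proof.* Near $0$, $-\Delta G=((k+\epsilon)^2-k^2)\varrho^{-2}G$, and the boundary inequality holds for small $\epsilon$ because $k<q$. Near infinity, $\mathcal LG\ge(\frac{N-1}2-o(1))G$ and $\mathcal BG=(\frac12+o(1))G$.

Take any positive interpolation. Multiply it by $e^{M\zeta_1(\varrho)(\phi-\pi/2)}$, with $\zeta_1$ a bump function and $M$ large. This gives the boundary inequality on the whole side. Then multiply by $e^{-M'\zeta_2(\varrho)\sin^22\phi}$, with a wider bump $\zeta_2$. This does not change $G$ or $\nabla G$ on the sides, and makes $(\mathcal L-E)G$ positive on them if $M'$ is large. ∎

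**Lemma 4.** *There is $F$, positive in the open quadrant and smooth up to its sides except at $0$, with the following properties.*

- *$\mathcal LF=(J-q/2)F$, and $F=0$ on the vertical side.*
- *On the horizontal side, $F=0$ if $D<2$, and $\mathcal BF=0$ if $D=2$.*
- *$|\nabla^jF|\le C\varrho^{q-j}(1+\varrho)^{-20}$ for $0\le j\le3$, and $F\ge c_0\varrho^q$ on the diagonal near $0$.*

*Proof.* If $D<2$, take $F=\eta_1\eta_2e^{-\varrho^2/4}$. Let $D=2$. The homogeneous harmonic functions used below are classical in the study of obliquely reflected Brownian motion [15].

*First step: construction.* On the sector $\{1/n<\varrho<n\}$, impose $\mathcal BF=0$ on the horizontal side and $F=0$ on the rest of the boundary. The operator $\mathcal B$ is the conormal derivative for $\Delta=\operatorname{div}(\mathsf A\nabla)$, where $\mathsf A=\begin{pmatrix}1&b\\-b&1\end{pmatrix}$. So this is a mixed problem in divergence form, with the coercive quadratic form $\int|\nabla F|^2+\frac12F^2$.

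By the Krein-Rutman theorem, $\mathcal L$ has a principal eigenvalue $E_n>0$ and a positive eigenfunction $F_n$, continuous up to the boundary and smooth away from the corners. Also $E_n\le E_*$, the principal Dirichlet eigenvalue of $\mathcal L$ in a fixed disc.

Take $G$ from Lemma 3 with $E=E_*$, $k=1$ and $N\ge23$ large, and normalize $\max F_n/G=1$. The strict inequalities of Lemma 3 force the maximum to be reached in $\mathcal K$. A subsequence therefore converges to a non-zero solution of $\mathcal LF=EF$, with $0\le E\le E_*$, $0\le F\le G$ and the required boundary conditions. By Hopf's lemma, $F$ is comparable to $\phi$ on each arc $\{\varrho=\varrho_0\}$.

*Second step: behaviour at the corner.* The harmonic function $h:=\varrho^q\sin q\phi$ satisfies both boundary conditions, and $(\mathcal L-E)h\le0$. Let $h_1:=\varrho^{q_1}\sin q_2\phi$, with $q<q_2<q_1<2$ and $q_2$ so close to $q_1$ that $\mathcal Bh_1<0$. For small $\varrho$,
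$$(\mathcal L-E)(h-h_1)\ge(c_0\varrho^{q_1-2}-C\varrho^q)\phi\ge0 .$$
In a small sector, the maximum principle holds for functions that are $O(\varrho)$: divide them by the strict supersolution of Lemma 3 with $k=1/2$. Hence $c_0h\le F\le Ch$ near $0$. The derivative bounds follow from rescaled Schauder estimates, on balls of radius comparable to $\min(\varrho,1/\varrho)$.

*Third step: the eigenvalue.* The positive harmonic function $h^*:=\varrho^{2-q}\sin((2-q)\phi)$ vanishes on the vertical side and satisfies $\partial_2h^*+b\partial_1h^*=0$ on the horizontal one. By Green's formula,
$$-\int h^*\Delta F=b\int_0^\infty\partial_1(Fh^*)(\eta_1,0)\,d\eta_1=0 .$$
Also $-\frac12\int h^*\,\eta\cdot\nabla F=\frac{4-q}2\int Fh^*$. Therefore $E=2-q/2$. ∎

### 3.2 Supersolutions

Let $k:=q-\frac12$, and take $G$ from Lemma 3 with $E=3$ and $N=8$. With $R:=|(\xi,y)|$, set
$$\ell:=R^{-1}+t^{-1/2},\qquad Q_0:=t^{q/2}F(\eta),\qquad S_0:=t^{k/2}G(\eta),$$
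$$S:=S_0+M(T^{-1/4}-t^{-1/4})Q_0\qquad(t\ge T\ge1).$$
Then $\mathcal HQ_0=0$, $S\ge S_0$, and $S_0$ is comparable to $R^k(1+\varrho)^{-8-k}$. Since $F$ is bounded below on $\mathcal K$, we can fix $M$, independent of $T$, such that
$$\mathcal HS\ge c_0\ell^2S_0,\qquad\text{and, if }D=2,\quad\mathcal BS\ge c_0\ell S_0\ \text{ on }\{y=0\}.\tag{5}$$
For $Q\in\{Q_0,S\}$ and $R\ge1$, Lemmas 3 and 4 give
$$|\partial_t^i\nabla^jQ|\le C\ell^{2i+j-1/2}S_0\qquad(2i+j\le3).\tag{6}$$

We work in the part $\mathcal Q_T$ of the field where $t\ge T$, $\xi\ge\xi_0$, $x\le Lt$ and $0\le y\le\delta t$. Here $\delta$ is small, so that the left branch is avoided. We take $L$ large, so that $e^\xi w\le Ce^{-t}$ for $x\ge Lt$ by Lemma 2(a). Taking $\xi_0$ and $T$ large makes $\ell$ small.

*If $D=2$*, we flatten the road by replacing $y$ with $y-\tilde\rho(x)$, and set
$$\mathcal V[Q]:=e^{-\xi}\Big(\frac\nu\mu Q-\frac{Q_y+bQ_\xi}{2\mu},\ Q\Big).$$
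The flattening changes the coefficients by $O(1/t)$. In the field equation, each new term contains a $y$-derivative. Thus (4) and (6) give, for $Q\in\{Q_0,S\}$,
$$e^\xi\mathcal P\mathcal V[Q]=\big(\tfrac12\mathcal BQ,\ \mathcal HQ,\ \tfrac12\mathcal BQ\big)+\big(O(\ell^{3/2}),O(\ell^{5/2}),O(\ell^{3/2})\big)S_0 .\tag{7}$$

*If $D<2$*, we translate $y$ so that $\tilde\rho>0$, and set $\mathcal V[Q]:=e^{-\xi}Q\,(k_0,1)$ with $k_0$ from (3). The second component of (7) still holds. By (6), $|S_t|+|\nabla S|+|\nabla^2S|\le C\ell^{1/2}S$. So the first and third components of $e^\xi\mathcal P\mathcal V[S]/S$ are close to the positive numbers $(2-D+\mu)k_0-\nu$ and $\nu-\mu k_0$.

In both cases we can fix $\xi_0$ so that, for all large $T$, $\mathcal V[S]$ is a supersolution in $\mathcal Q_T$ whose components are comparable to $e^{-\xi}S$.

We claim that $e^\xi w\le CS_0$ on the sides $\xi=\xi_0$, $x=Lt$ and $y=\delta t$. Where $\xi=\xi_0$ and $y\le\sqrt t\ln t$, this holds because $S_0\ge c_0$. Where $y\ge\sqrt t\ln t$, Lemma 2(b) gives $e^\xi w\le Ct^Ce^{-c_0\ln^2t}$. On $x=Lt$ we have $e^\xi w\le Ce^{-t}$. Since $S_0\ge c_0t^{-4}$ throughout $\mathcal Q_T$, the claim follows.

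The section $t=T$ is compact, so Proposition 1 gives $w\le C\mathcal V[S]\le CR^2e^{-\xi}$ in $\mathcal Q_T$. This is the upper bound of Theorem 2.

### 3.3 Subsolutions and conclusion

If $D<2$, we now translate $y$ so that $\tilde\rho<0$. Then $\mathcal Q_T$ does not meet the road, only the field equation matters, and $Q_0=0$ on the additional side $y=0$.

Let $\underline Q:=Q_0-KS$ with $K\ge1$. By (5) and (7), the field component of $e^\xi\mathcal P\mathcal V[\underline Q]$ is at most $-c_0K\ell^2S_0$. If $D=2$, the other two components are negative.

Integrating the gradient bound of Lemma 4 along arcs gives
$$Q_0\le C\xi R^{-1/2}(1+\varrho)^{-10}S_0 .$$
For $K$ large, independently of $T$, this has two consequences.

First, $\underline Q\le-\frac K2S_0$ on $\xi=\xi_0$, $x=Lt$ and $y=\delta t$. By (6), $\mathcal V[\underline Q]\le0$ there.

Second, $\xi\ge\sqrt R$ wherever $\underline Q>0$. Hence, for $\epsilon\in(0,1]$,
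$$\mathcal N(\epsilon e^{-\xi}\underline Q)\le C\epsilon e^{-\xi}R^4e^{-\gamma\sqrt R}\le C\epsilon e^{-\xi}\ell^2S_0,$$
with $C$ independent of $K$. So $\epsilon\mathcal V[\underline Q]$ is a subsolution for $K$ large.

Fix such a $K$. Then fix $T$ with $KMT^{-1/4}\le\frac12$, and then $\epsilon$ so that $\epsilon\mathcal V[\underline Q]\le w$ at $t=T$. By comparison,
$$v\ge\epsilon e^{-\xi}\big(\tfrac12Q_0-KS_0\big)\quad\text{in }\mathcal Q_T .$$
At a fixed point $\xi=y=\xi_1$ and for large $t$, the bracket is at least $c_0\xi_1^q-CK\xi_1^{q-1/2}$. This is positive if $\xi_1$ is large. Lemma 1 completes the proof of Theorem 2. ∎

## 4. Case $D>2d$: the effect of curvature

From now on $D>2$, $c:=c_{BRR}$ and $\lambda:=\Lambda(\alpha)=\alpha c$. Note that $\Lambda'(\alpha)=c$. By (2), $q^2$ is an increasing concave function of $\beta(q)^2$. Hence $\beta(q)^2$ is convex in $q$, and $\sigma:=\Lambda''(\alpha)/2\ge1$.

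### 4.1 Remarks on the straight road

Let $\iota(U,V):=(U,V,0)$ and $\mathbb D(U,V):=(DU,V,0)$. In the half-plane, $\mathcal P$ is $\mathcal P_0=\iota\partial_t-\mathbb D\partial_s^2+\mathcal M$, where $\mathcal M$ acts in $y$ only. Set
$$\mathcal S(\tau):=c(\alpha-\tau)\iota-(\alpha-\tau)^2\mathbb D+\mathcal M,\qquad\varphi^{\alpha-\tau}=\varphi_0+\tau\varphi_1+\tau^2\varphi_2+O(\tau^3).$$
The $\varphi_j$ and their derivatives are $O(e^{-3\beta y/4})$. We have $\mathcal S(\tau)\varphi^{\alpha-\tau}=(c(\alpha-\tau)-\Lambda(\alpha-\tau))\iota\varphi^{\alpha-\tau}$. Expanding in $\tau$ gives the polynomial identity
$$\mathcal S(\tau)(\varphi_0+\tau\varphi_1+\tau^2\varphi_2)=-\sigma\tau^2\iota\varphi_0+\tau^3R_3+\tau^4R_4,\tag{8}$$
with $R_3,R_4$ bounded.

For a triple $\mathcal F$ and pairs $W=(U,V)$, $W'$ in $\mathbb R\times H^1(\mathbb R_+)$, define
$$[\mathcal F,W]:=\frac\mu\nu\mathcal F_1U+\int_0^\infty\mathcal F_2V\,dy+\mathcal F_3V(0),\qquad\langle W,W'\rangle:=[\mathbb DW,W'] .$$
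After an integration by parts, $\mathfrak q(W,W'):=[\mathcal S(0)W,W']$ is symmetric, and
$$
\begin{aligned}
\mathfrak q(W,W)&=\int(V_y^2+\beta^2V^2)+\frac\mu\nu(\lambda-D\alpha^2)U^2+\frac{(\mu U-\nu V(0))^2}\nu\\
&=\int(V_y+\beta V)^2+\frac{(\mu U-(\nu+\beta)V(0))^2}{\nu+\beta}.
\end{aligned}
$$
The second expression does not change when $W$ is replaced by $W-V(0)\varphi_0$, and it is coercive on pairs with $V(0)=0$. Hence
$$\mathfrak q(W,W)\ge c_0\|W^\perp\|^2_{\mathbb R\times H^1},\tag{9}$$
where $W^\perp$ is the part of $W$ orthogonal to $\varphi_0$ for $\langle\cdot,\cdot\rangle$.

### 4.2 Straightening the road

Identify $\mathbb R^2$ with $\mathbb C$, and rotate so that $\Gamma'=e^{i\theta}$ with $\theta(+\infty)=0$ and $\theta'=\kappa$. Let $\zeta$ be a smooth probability density supported in $(0,1)$. Set
$$\Theta(s,y):=\int\theta\big(s+(1+y)\tau\big)\zeta(\tau)\,d\tau,\qquad\Upsilon(s,y):=\Gamma(s)+iye^{i\Theta(s,y)} .$$
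With $\psi:=(\theta-\Theta,\ y\Theta_s,\ y\Theta_y)$, we have
$$e^{-i\Theta}\Upsilon_s=e^{i\psi_1}-\psi_2,\qquad e^{-i\Theta}\Upsilon_y=i-\psi_3 .$$
Since $|\nabla^j\Theta|\le C(1+y)^{-j}\sup_{[s,\infty)}|\theta|$, the functions $\Theta,\psi,\nabla\psi$ tend to $0$ as $s\to\infty$, uniformly in $y$.

So $\Upsilon$ defines coordinates on a conical neighbourhood of the far right branch in $\overline\Omega$. In it, $r\ge(1-o(1))s$, and the distance to the road is at least $y/2$. For bounded $y$, these coordinates differ from $(s(z),y(z))$ by $o(1)$. We fix $\delta>0$ such that they cover $\{s\ge ct/2,\ 0\le y\le\delta t\}$ for large $t$.

The metric is a smooth function of $\psi$. Thus $\mathcal P=\mathcal P_0+\mathcal E$, where the coefficients of $\mathcal E$ are smooth functions of $(\psi,\nabla\psi)$ that vanish at $0$. The first component of $\mathcal E$ is zero, and the coefficients of the third depend on $\psi$ only. Let $\mathcal E_1$ be the part of $\mathcal E$ that is linear in $(\psi,\nabla\psi)$.

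By the definition of $\Theta$,
$$\psi_j(s,y)=\int_0^{1+y}K_j(y,\tau)\kappa(s+\tau)\,d\tau,$$
where $K_j$ is smooth, is bounded together with its derivatives, and vanishes for $\tau\ge1+y$. Hence the $C^{1,\gamma}$ norm of $\psi$ on unit squares is $O((1+y)\omega(s))$. The coefficients of $\mathcal E$ are therefore $O((1+y)\omega)$, and those of $\mathcal E-\mathcal E_1$ are $O((1+y)^2\omega^2)$.

Replacing $\kappa$ by $\theta$ in this integral gives a primitive of $\psi_j$ in $s$. This yields the following property, which is the reason why curvature acts only at second order.

**(P)** *The functions $\psi_j(s,0)$, and the integrals in $y$ of $\psi_j$ and $\nabla\psi_j$ against $e^{-2\beta y}$, are $O(\omega)$ and are derivatives of functions that tend to $0$ as $s\to+\infty$.*

**Lemma 5.** *There are a function $A(s)\to0$ and a pair $\chi(s,y)$ such that, for large $s$,*
$$|A'|+|A''|\le C\omega(s),\qquad|\nabla^j\chi|\le C\omega(s)e^{-3\beta y/4}\quad(0\le j\le2),$$
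$$\mathcal P\big(e^{\lambda t-\alpha s+A}(\varphi_0+\chi)\big)=e^{\lambda t-\alpha s}\,O(\omega(s)^2).$$

*Proof.* Let $\mathcal F:=e^{\alpha s}\mathcal E_1(e^{-\alpha s}\varphi_0)$. By (P), $[\mathcal F,\varphi_0]=\langle\varphi_0,\varphi_0\rangle H'(s)$ for some $H\to0$. Set
$$A(s):=-\int_0^\infty e^{-2\alpha\tau}H(s+\tau)\,d\tau,\qquad\tilde{\mathcal F}:=\mathcal F+(2\alpha A'-A'')\mathbb D\varphi_0 .$$
Then $2\alpha A'-A''=-H'$, so $[\tilde{\mathcal F},\varphi_0]=0$ for each $s$. It suffices to solve, for $s\ge1$ and with the stated bounds,
$$\mathcal S(0)\chi+\mathbb D(2\alpha\chi_s-\chi_{ss})=-\tilde{\mathcal F},\tag{10}$$
because all the remaining terms are $O(\omega^2)$.

Let $\zeta_n$, $n\ge1$, be the integer translates of a smooth bump, supported in $[n-1,n+1]$ and with sum $1$ on $[1,\infty)$. Consider the pairs in $H^1(\mathbb R)\times H^1(\mathbb R\times\mathbb R_+)$ that are orthogonal to $\varphi_0$ for almost every $s$. By (9) and the Lax-Milgram theorem, there is $\chi_n$ in this space such that
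$$\int\Big(\langle\partial_s\chi_n,\partial_sW\rangle+2\alpha\langle\partial_s\chi_n,W\rangle+\mathfrak q(\chi_n,W)\Big)ds=-\int\zeta_n[\tilde{\mathcal F},W]\,ds$$
for all $W$ in it. Both sides vanish when $W=k(s)\varphi_0$, so the identity holds for all test pairs.

Test with $e^{2\epsilon\min(|s-n|,R)}\chi_n$, for $\epsilon$ small, and let $R\to\infty$. We find that the $H^1$ norm of $\chi_n$ on $[s,s+1]\times\mathbb R_+$ is at most $C\omega(n)e^{-\epsilon|s-n|}$. The definition of a modulus gives
$$\omega(|s'|)\le(1+|s-s'|)\,\omega(|s|).$$
So $\chi:=\sum\chi_n$ has local $H^1$ norm $O(\omega(|s|))$, and solves (10) for $s\ge1$.

The components of $\tilde{\mathcal F}$ are $O(\omega e^{-3\beta y/4})$ in the local norms of $C^\gamma$, $C^\gamma$ and $C^{1,\gamma}$. Elliptic estimates, applied in turn to the Robin problem and to the equation on the road, show that $\chi$ is $O(\omega(|s|))$ locally in $C^{2,\gamma}$.

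Finally, the field component satisfies $(-\Delta+2\alpha\partial_s+\beta^2)\chi=O(\omega e^{-3\beta y/4})$. For each $s_1\ge0$ and a small fixed $\epsilon$, the maximum principle bounds it by $C\omega(s_1)\cosh(\epsilon(s-s_1))e^{-3\beta y/4}$. Take $s=s_1$ and apply the Schauder estimates again. ∎

### 4.3 Supersolutions

Let $m(t)=ct+o(t)$, with $m'=c+k(t)$ and $|k|\le1$, and set $\xi:=s-m(t)$. By Lemma 2(a) and (c), we can fix $L\ge2c+2$ such that
$$w\le Ce^{-\alpha\xi-c_0t}\quad\text{on }\{y=\delta t,\ ct/2\le s\le Lt\}\text{ and on }\{s\ge Lt,\ y\le\delta t\}.\tag{11}$$

For scalar functions $P(t,\xi)$ and $g(t,\xi)>0$, define
$$\mathcal W[P]:=e^{-\alpha\xi+A}\big(P(\varphi_0+\chi)+P_\xi\varphi_1+P_{\xi\xi}\varphi_2\big),\qquad\mathcal W[P,g]:=\mathcal W[P]+\vartheta_1e^{-\alpha\xi}gZ ,$$
where $\vartheta_1>0$ is fixed in the next lemma. With $\bar\omega:=\omega(t)+|k(t)|$, set
$$\mathcal HP:=P_t-\sigma P_{\xi\xi}+\alpha kP,$$
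$$\mathcal R[P]:=\bar\omega^2|P|+\bar\omega(|P_t|+|P_\xi|+|P_{\xi\xi}|)+|P_{t\xi}|+|P_{t\xi\xi}|+|\partial_\xi^3P|+|\partial_\xi^4P| .$$

**Lemma 6.** *For $t$ large, $s\ge ct/2$ and $y\le\delta t$,*
$$e^{\alpha\xi}\mathcal P\mathcal W[P]=e^A(\mathcal HP)\,\iota\varphi_0+O(\mathcal R[P]).\tag{12}$$
*Moreover, there are $\vartheta,\vartheta_1>0$, independent of $P,g,m$, such that the conditions*
$$|k|\le\vartheta,\qquad|g_t|+|g_\xi|+|g_{\xi\xi}|\le\vartheta g,\qquad\mathcal HP\ge g,\qquad\mathcal R[P]\le\vartheta g$$
*imply that the three components of $\mathcal P\mathcal W[P,g]$ are at least $\vartheta e^{-\alpha\xi}g$.*

*Proof.* With $\tilde P:=P_t+k(\alpha P-P_\xi)$, the Leibniz rule gives
$$e^{\alpha\xi-A}\mathcal P\mathcal W[P]=\iota\big(\tilde P(\varphi_0+\chi)+\tilde P_\xi\varphi_1+\tilde P_{\xi\xi}\varphi_2\big)+\sum_{j=0}^4C_j(s,y)\,\partial_\xi^jP,$$
where the $C_j$ do not depend on $P$ or $m$. By Lemma 5, $C_0=O(\omega^2)$. By (8), the coefficients $C_1,\dots,C_4$ differ by $O(\omega)$ from $0$, $-\sigma\iota\varphi_0$, $R_3$, $R_4$. Since $\omega(s)\le C\omega(t)$, this proves (12).

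Next, the last two components of $\mathcal S(0)Z$ are $\beta^2$ and $\nu/2$, and the coefficients of $\mathcal E$ are uniformly small. So for small $\vartheta$,
$$e^{\alpha\xi}\mathcal P(e^{-\alpha\xi}gZ)\ge g\,\big(-C,\tfrac12\beta^2,\tfrac\nu4\big).$$
Choose $\vartheta_1$ so that $C\vartheta_1$ is less than half the first component of $e^A\varphi_0$. Then choose $\vartheta$ small. ∎

To control signs far from the road we use Young's inequality in the form
$$\ell^{1/2}e^{-3\beta y/4}\le e^{-\beta y}+\ell^2\qquad(\ell>0).\tag{13}$$

*Proof of the upper bound in Theorem 1(i).* Take $m=ct+M\int_0^t\omega^2$, $P=1$ and $g=\alpha M\omega(t)^2$. Then $\mathcal HP=g$, and $\mathcal R[P]\le4\omega^2$ for large $t$. So Lemma 6 applies for $t\ge T$, if $M$ and then $T$ are large.

By (13) with $\ell=\omega(t)$, we have $\mathcal W[1,g]\ge c_0t^{-2}e^{-\alpha\xi}$. A multiple of this supersolution dominates $w$ on $s=ct/2$ and on the compact section $t=T$. By (11), it also does so on $s=Lt$ and on $y=\delta t$. Hence $w\le Ce^{-\alpha\xi}$. ∎

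### 4.4 Subsolutions

*Proof of the lower bound in Theorem 1(i).* We use a bump whose width $1/\ell$ shrinks back to order one at a prescribed time $t_1\ge T$. For $t\in[T,t_1]$, set
$$\ell(t):=\omega(t)+t^{-1/2}+(t_1+T-t)^{-1/2},\qquad m(t):=ct-M\int_T^t\ell^2 .$$
Then $|\ell'|\le C\ell^3$, and $\ell$ is small when $T$ is large, uniformly in $t_1$. With $h(X):=(X-1)^2(X-2)^2$, set
$$P:=h(\ell\xi)-M^{-2},\qquad g:=\ell^2\big(1+\tfrac12\alpha Mh(\ell\xi)\big)\qquad\text{on }\{1\le\ell\xi\le2,\ y\le\delta t\}.$$
When $M\ell\le1$ we have, with $C$ independent of $M$,
$$-\mathcal HP\ge\ell^2\big(\sigma h''+\alpha Mh-C|h'|-\alpha/M\big),\qquad\mathcal R[P]\le C\ell^2\big(h+|h'|+M^{-2}+\ell\big).$$
At both endpoints $h'=0$ and $\sigma h''\ge2$. Also $h+|h'|\le CM^{-1/2}(1+Mh)$. So Lemma 6 applies to $(-P,g)$ if $M$ and then $T$ are large.

Let $\underline W:=-\mathcal W[-P,g]$. Then $\mathcal P\underline W\le-\vartheta\ell^2e^{-\alpha\xi}$, while $\mathcal N(\epsilon\underline V)\le C\epsilon e^{-\alpha\xi}e^{-\gamma\alpha/\ell}$ for $\epsilon\in(0,1]$. Thus $\epsilon\underline W$ is a subsolution for $T$ large. Moreover,
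$$e^{\alpha\xi}\underline W=e^AP\varphi_0+O(\ell e^{-3\beta y/4})-\vartheta_1gZ .$$
For $T$ large, this is negative on $y=\delta t$ and, by (13), on $\ell\xi\in\{1,2\}$. At $\ell\xi=3/2$, $y=0$, it is at least $c_0$.

At $t=T$ and at $t=t_1$ we have $1/\ell\le\sqrt T$. We can therefore choose $\epsilon$, independent of $t_1$, such that $\epsilon\underline W\le w$ at $t=T$. By comparison, $v(t_1,\cdot)$ is bounded below, independently of $t_1$, at the point of the road
$$s=m(t_1)+\frac3{2\ell(t_1)}\ge ct_1-3M\Big(2\ln t_1+\int_0^{t_1}\omega^2\Big).$$
This point depends continuously on $t_1$, and Lemma 1 concludes the proof. ∎

## 5. Case $D>2d$: convergence to a travelling wave

### 5.1 Liouville-type result

**Proposition 2.** *In the half-plane, let $\xi=s-ct$. There is at most one entire solution $0\le w\le w^*$ of (1) such that, for some $a\in(1/2,1)$,*
$$e^{\alpha\xi}w-\xi\varphi_0=o\big(\xi e^{-\beta y}+\xi^{a-2}\big)\quad\text{as }\xi\to+\infty,\text{ uniformly in }t,y.\tag{14}$$
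*If it exists, it is a travelling wave $\Phi(s-ct,y)$.*

*Proof.* Let $w_1,w_2$ be two such solutions. We may use the larger exponent $a$ for both. In the half-plane, Lemma 6 holds with $\omega=A=\chi=0$ and without restriction on $(t,s,y)$. Apply it to
$$Y:=\mathcal W\big[\xi+\xi^a,\ \sigma a(1-a)\xi^{a-2}\big].$$
For $\xi\ge\xi_1$ large, $\mathcal P_0Y\ge c_0\xi^{a-2}e^{-\alpha\xi}$. By (13) with $\ell=1/\xi$, the pair $e^{\alpha\xi}Y$ is comparable to $\xi e^{-\beta y}+\xi^{a-2}$.

Fix $K$ with $KY(\xi_1,\cdot)\ge w^*$, and let $Y_n:=KY(\xi+n,y)$. Then $w_1\le w_2+Y_n$ on $\xi=\xi_1-n$. By (14), this also holds on $\xi=\xi_2$ for all large $\xi_2$.

Between these two lines, $Y_n$ is bounded, and $Y_n$ and $\mathcal P_0Y_n$ have positive lower bounds. So, for small $\epsilon>0$, the pair $w_2+(1+Ce^{-\epsilon(t-t_0)})Y_n$ is a supersolution. It is above $w_1$ at $t=t_0$, with $C$ independent of $t_0$.

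Apply Proposition 1, and let $t_0\to-\infty$, then $\xi_2\to\infty$, then $n\to\infty$. We get $w_1\le w_2$, and equality follows by symmetry. The last assertion holds because (14) is invariant under $(t,s)\mapsto(t+\tau,s+c\tau)$. ∎

### 5.2 Supersolutions and subsolutions in the diffusive zone

We now assume, as we may, that $\omega=(1+s)^{-p}$ with $\frac12<p\le1$. Take
$$m(t):=ct-\frac3{2\alpha}\ln t,\qquad\text{so that}\qquad\mathcal H=\partial_t-\sigma\partial_\xi^2-\frac3{2t},\quad\bar\omega\le Ct^{-p}.$$
Fix $a$ with $\max(\frac12,2-2p)<a<1$, and let $b:=(1-a)/2$. For $\xi\ge1$, set
$$\eta:=\frac\xi{\sqrt t},\qquad\ell:=(\xi^{-2}+t^{-1})^{1/2},\qquad G(\eta):=\frac{\eta^a}{(1+\eta^2)^2},$$
$$P_0:=\xi e^{-\eta^2/4\sigma},\qquad S_0:=t^{a/2}G(\eta),\qquad g_0:=\ell^2S_0=\frac{\xi^{a-2}}{1+\eta^2},\qquad B:=S_0e^{-\beta y}+g_0 .$$
We work in $\mathcal Q_T:=\{t\ge T,\ \xi\ge\xi_0,\ s\le Lt,\ 0\le y\le\delta t\}$. Its *sides* are $\xi=\xi_0$, $s=Lt$ and $y=\delta t$.

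Let $\mathcal G$ be the space of odd polynomials in $\eta$ multiplied by $e^{-\eta^2/4\sigma}$. It is spanned by the functions $h_j:=\partial_\eta^{2j}(\eta e^{-\eta^2/4\sigma})$. For $h=\sum d_jh_j\in\mathcal G$, set
$$P_{h,T}:=\sqrt t\,\sum_jd_j(T/t)^jh_j(\eta).$$
Then $\mathcal HP_{h,T}=0$. For $t\ge T$,
$$|P_{h,T}|\le C_h\xi,\qquad|\partial_t^i\partial_\xi^jP_{h,T}|\le C_ht^{(1-j)/2-i}e^{-\eta^2/8\sigma}.$$
Constants denoted by $C_h$ may depend on $h$, and those denoted by $C$ do not. Neither depends on $T$.

We also have $|\partial_t^i\partial_\xi^jS_0|\le Ct^{-i}\xi^{-j}S_0$. Both $t^{1-a/2}g_0$ and $\ell^aS_0$ are at least $(1+\eta^2)^{-2}$. It follows that
$$\mathcal R[P_{h,T}]\le C_ht^{1-p-a/2}g_0,\qquad\mathcal R[S_0]\le C(t^{1/2-p}+\xi^{-1})g_0,\tag{15}$$
$$t^{-p}|P|+|P_\xi|+|P_{\xi\xi}|\le C_h\ell^aS_0\qquad\text{for }P\in\{P_{h,T},S_0\}.\tag{16}$$
Both powers of $t$ in (15) are negative. By (13) and (16), for the same functions $P$,
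$$|e^{\alpha\xi}\mathcal W[P]-e^AP\varphi_0|\le C_h\ell^{a-1/2}B .\tag{17}$$

**Lemma 7.** *There are $\xi_0,T_0$ and, for each $T\ge T_0$, a pair $\Sigma_T$ on $\mathcal Q_T$ with $\mathcal P\Sigma_T\ge c_0e^{-\alpha\xi}g_0$ and*
$$C^{-1}\big(B+e^{-\vartheta(t-T)/2}S_0\big)\le e^{\alpha\xi}\Sigma_T\le C\big(B+e^{-\vartheta(t-T)/2}S_0+T^{-b}P_0e^{-\beta y}\big).\tag{18}$$
*For each $h\in\mathcal G$ there is $K_h$, independent of $T$, such that for $K\ge K_h$ and $\epsilon\in(0,1]$:*

- *$\mathcal W[P_{h,T}]+K\Sigma_T$ is a supersolution, and is above $w$ on the sides of $\mathcal Q_T$;*
- *$\epsilon(\mathcal W[P_{h,T}]-K\Sigma_T)$ is a subsolution, and is non-positive on the sides of $\mathcal Q_T$.*

*Proof.* The ratio $\mathcal HS_0/g_0$ is a continuous function of $\eta$. Its limits are $\sigma a(1-a)$ at $0$ and $1/2$ at infinity. Hence, for a fixed large $M$,
$$S:=S_0+M(T^{-b}-t^{-b})P_0\quad\text{satisfies}\quad\mathcal HS=\mathcal HS_0+Mb\,t^{a/2-1}h_0(\eta)\ge c_1g_0$$
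with $c_1>0$. Set
$$j(t):=2-e^{-\vartheta(t-T)/2},\qquad g:=c_1g_0+j'S_0,\qquad\Sigma_T:=\mathcal W[jS,g].$$
Then $\mathcal H(jS)\ge g$, $|g_t|\le(\vartheta/2+C/t)g$ and $|g_\xi|+|g_{\xi\xi}|\le Cg/\xi$. By (15) and (16),
$$\mathcal R[jS]\le2\mathcal R[S]+C\ell^aj'S_0\le\vartheta g$$
if $\xi_0$ and $T_0$ are large. So Lemma 6 applies, and (18) follows from (17).

By (12) and (15), $|\mathcal P\mathcal W[P_{h,T}]|\le C_he^{-\alpha\xi}g_0$. The nonlinear term of the proposed subsolution is at most
$$C_h\epsilon(\xi e^{-\alpha\xi})^{1+\gamma}\le C_h\epsilon e^{-\alpha\xi}g_0.$$
On the sides we have $e^{\alpha\xi}(|w|+|\mathcal W[P_{h,T}]|)\le C_hg_0$. Indeed, on $\xi=\xi_0$ the left-hand side is bounded and $g_0\ge c_0$. On the other two sides it is exponentially small in $t$, by (11), while $g_0\ge c_0t^{-3}$. All these terms are absorbed by $K\Sigma_T$ for $K$ large. ∎

Take $h=0$, $T=T_0$, and $K$ large enough to order the data at $t=T_0$. We obtain
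$$e^{\alpha\xi}w\le C(P_0e^{-\beta y}+B)\quad\text{in }\mathcal Q_{T_0}.\tag{19}$$
Next take $h=h_0$ and $K=K_h$, then $T$ such that $KT^{-b}$ is small, and then $\epsilon$ small. By (17) and (18),
$$e^{\alpha\xi}v\ge c_0P_0-CS_0\quad\text{in }\mathcal Q_T\cap\{y=0\}.\tag{20}$$
At a fixed large $\xi$, the right-hand side of (20) has a positive limit. With Lemma 1 and (11), this already places the front at $m(t)+O(1)$.

### 5.3 Conclusion of the proof of Theorem 1

*First step: an energy estimate.* Let $T$ be large and $t\in[T,2T]$. Let $\zeta(\xi,y)$ be a cut-off with $|\nabla\zeta|\le C$, equal to $1$ on $[\xi_0+1,T]\times[0,\sqrt T]$ and supported in $[\xi_0,T+1]\times[0,\sqrt T+1]$. Set
$$\phi:=\alpha\xi-A_1(s),\qquad\hat w=(\hat u,\hat v):=\zeta e^\phi w,$$
where $A_1\to0$, with $A_1'=O(\omega)$, is chosen below.

By (19), the quantity $I:=\int_\Omega\hat v^2+\frac\mu\nu\int_{\partial\Omega}\hat u^2$ is $O(T^{3/2})$, and the integrals of $e^{2\phi}|w|^2$ over the support of $\nabla\zeta$ are $O(\sqrt T)$.

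As in Agmon's method [1], multiply the field equation by $\zeta^2e^{2\phi}v$ and the road equation by $\frac\mu\nu\zeta^2e^{2\phi}u$. Since $f(v)\le v$ and $-\phi_t=\lambda-\frac3{2t}$, we get $\frac12I'+\mathfrak Q\le C\sqrt T$, where
$$
\begin{aligned}
\mathfrak Q:={}&\int_\Omega\Big(|\nabla\hat v|^2+(\lambda-1-|\nabla\phi|^2)\hat v^2\Big)\\
&+\int_{\partial\Omega}\Big(\frac\mu\nu\big(D\hat u_s^2+(\lambda-D\phi_s^2)\hat u^2\big)+\frac{(\mu\hat u-\nu\hat v)^2}\nu\Big).
\end{aligned}
$$
Write this in the coordinates $(s,y)$. If $\psi$ and $A_1'$ were zero, it would be
$$\mathfrak Q_0:=\int\big(\langle\hat w_s,\hat w_s\rangle+\mathfrak q(\hat w,\hat w)\big)\,ds .$$
The difference $\mathfrak Q-\mathfrak Q_0$ is a quadratic form in $(\hat u,\hat v,\hat v_s,\hat v_y)$. Its coefficients are smooth functions of $(\psi,A_1')$ that vanish at $0$.

Write $\hat w=\pi(t,\xi)\varphi_0+\hat w^\perp$, and substitute this in $\hat u,\hat v,\hat v_y$, leaving $\hat v_s$ as it is. By (9), $\mathfrak Q_0$ controls $\hat v_s$, $\hat w^\perp$ and $\partial_y\hat w^\perp$ in $L^2$. After integration in $y$, the coefficient of $\pi^2$ is
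$$2\alpha\langle\varphi_0,\varphi_0\rangle A_1'+H_1(s)+O(\omega^2),$$
where $H_1$ is a linear combination of the integrals in (P). By (P), we can choose $A_1$ to cancel the first two terms. Then
$$|\mathfrak Q-\mathfrak Q_0|\le C\omega(T)^2I+C\omega(T)(I\mathfrak Q_0)^{1/2}+o(1)\mathfrak Q_0\le\tfrac12\mathfrak Q_0+C\sqrt T .$$
Integrating over $[T,2T]$, we find a time in this interval at which $\mathfrak Q_0\le C\sqrt T$. Let $T_n\to\infty$ be a sequence of such times.

*Second step: a limit profile.* The functions $T_n^{-1/2}\pi(T_n,\sqrt{T_n}\,\eta)$ are bounded in $H^1(0,\infty)$. A subsequence converges locally uniformly to a continuous function $h_\infty$.

Also $T_n^{-1/2}\hat w^\perp(T_n)\to0$ in $L^2$. Where $(\eta,y)$ stays in a compact subset of $(0,\infty)\times[0,\infty)$, these functions are equicontinuous in $(s,y)$. This follows from (19), local parabolic estimates and the $H^1$ bound above. Hence they tend to $0$ uniformly there, and
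$$T_n^{-1/2}e^{\alpha\xi}w(T_n)\to h_\infty(\eta)\varphi_0(y)\quad\text{locally uniformly in }(\eta,y).$$
By (19), the left-hand side is at most $C(h_0(\eta)e^{-\beta y}+T_n^{-b}G(\eta))$. So $0\le h_\infty\le Ch_0$. Moreover, $h_0e^{-\beta y}/G$ is small outside large compact sets. Therefore, on the whole section $t=T_n$ of $\mathcal Q_{T_n}$,
$$\sup\frac{\big|T_n^{-1/2}e^{\alpha\xi}w-h_\infty(\eta)\varphi_0\big|}{G(\eta)}\longrightarrow0 .\tag{21}$$

*Third step: restarting at time $T_n$.* Let $\epsilon>0$. There is $h\in\mathcal G$ with $|h-h_\infty|\le\epsilon G$. Indeed, $h_\infty$ is a limit of functions of $C_c^\infty(0,\infty)$ for the norm $\sup|\cdot|/G$. This norm is continuous on the odd Schwartz functions, in which the odd Hermite functions span a dense subspace.

Take $T=T_n$ with $n$ large. By (17), (18), (21) and $A\to0$, we have at $t=T$
$$|w-\mathcal W[P_{h,T}]|\le C\epsilon e^{-\alpha\xi}\sqrt T\,G(\eta)\le C\epsilon T^b\,\Sigma_T .$$
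For $n$ large, $C\epsilon T^b\ge K_h$. Lemma 7 and Proposition 1 then give $|w-\mathcal W[P_{h,T}]|\le C\epsilon T^b\Sigma_T$ in all of $\mathcal Q_T$.

With $T$ now fixed, $P_{h,T}=d_0P_0+O(S_0)$. So (17) and (18) yield
$$|e^{\alpha\xi}w-d_0e^AP_0\varphi_0|\le C\epsilon P_0e^{-\beta y}+C_\epsilon B\quad\text{in }\mathcal Q_T,\tag{22}$$
with $C$ independent of $\epsilon$.

At $\xi=\sqrt t$, $y=0$, we have $B=o(P_0)$. So all the limit points of $e^{\alpha\xi}v/P_0$ along this curve lie within $C\epsilon$ of $d_0$. As $\epsilon$ is arbitrary, this ratio has a limit $d_\infty$, and $|d_\infty-d_0|\le C\epsilon$. By (20), $d_\infty>0$.

*Last step: identification of the limit.* Let $t_n\to\infty$. By parabolic estimates, a subsequence of $w(t+t_n,s+m(t_n),y)$ converges locally uniformly to an entire solution $w_\infty$ in the half-plane. Pass to the limit in (22). With $\xi=s-ct\ge\xi_0$, we get for every $\epsilon>0$
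$$|e^{\alpha\xi}w_\infty-d_\infty\xi\varphi_0|\le C\epsilon\,\xi e^{-\beta y}+C_\epsilon\big(\xi^ae^{-\beta y}+\xi^{a-2}\big).$$
Set $s_\infty:=\alpha^{-1}\ln d_\infty$. Then $w_\infty(t,s+s_\infty,y)$ satisfies (14) with any exponent in $(a,1)$. By Proposition 2, it is the travelling wave $\Phi$, which depends neither on the sequence, nor on $\Omega$, nor on the initial datum.

Thus $w(t,m(t)+s_\infty+\xi,y)\to\Phi(\xi,y)$ locally uniformly. Since the front is at $m(t)+O(1)$, we have $\Phi(-\infty,y)=w^*$, and the convergence is uniform along the whole right branch for bounded $y$. This proves Theorem 1(ii). ∎
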